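\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\idelbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wD}{\widehat{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
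\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Pseudoconvexity up to polar sets and optimal estimates]
{A characterization of pseudoconvexity up to \\ polar sets by optimal $\dbar$-estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32W05, Secondary 32D10, 32D20, 32T05, 32U05.}
\keywords{$\dbar$-equations, optimal $L^2$-estimates, pseudoconvexity, envelopes of holomorphy, polar sets.}

\begin{document}

\begin{abstract}
We determine the domains $D\subset\C^n$ on which H\"ormander's $L^2$-estimates hold, with no assumption on the boundary. The optimal estimates hold in all degrees for all strictly plurisubharmonic weights on $\C^n$ if and only if $D$ is a pseudoconvex domain minus a relatively closed polar set. For bounded $D$, this is also equivalent to the vanishing of the unweighted $L^2$-Dolbeault cohomology in positive degrees. We further characterize the domains that are $L^2$-optimal in degree one alone. Such a domain has a schlicht envelope of holomorphy and differs from it by a null set, which can have Hausdorff dimension $2n$ when $n\geq3$.
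\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

H\"ormander's theorem \cite{Hor65} solves the $\dbar$-equation with $L^2$-estimates under two hypotheses: the weight is plurisubharmonic (psh), and the domain is pseudoconvex. Its converse has received much attention (see, for instance, \cite{DNW21, DZ21, DNWZ23, LZ24a, LZ24b, Liu26, Mat26}). One assumes the \textit{optimal estimates}, that is, the solvability of $\dbar u=g$ with H\"ormander's constant after twisting by strictly psh weights (see Definition~\ref{def-optimal}), and one tries to recover the hypotheses.

For the weight, this has been achieved under very weak regularity assumptions by Liu \cite{Liu26} and Matsumura \cite{Mat26}. For the domain, the naive converse is false, since $L^2$-theory does not detect small sets. For example, the estimates hold on a punctured ball in $\C^2$. The problem is therefore to describe \textit{all} domains on which they hold, and this is the problem that we solve.

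Deng and Zhang \cite{DZ21} derived pseudoconvexity from the optimal estimates for bounded domains with smooth boundary. Liu and Zhang \cite{LZ24a, LZ24b} weakened the boundary condition to $\Int\overline D=D$, using the estimates for $(0,1)$-forms. They also treated bounded domains for which $\Int\overline D\setminus D$ is assumed to be pluripolar, and they found a domain that satisfies the estimates but carries no complete K\"ahler metric. For the unweighted $\dbar$-equation on bounded domains, Fu \cite{Fu10} derived pseudoconvexity from $L^2$-solvability in all degrees, again assuming $\Int\overline D=D$. These results thus either exclude the thin part of the complement or assume in advance that it is small. To our knowledge, the case of an arbitrary domain has remained open.

Throughout this paper, $D\subset\C^n$ is an arbitrary domain with $n\geq2$, and $\varphi\not\equiv-\infty$ is a psh function on $D$. The case $\varphi=0$ is already of interest. A set is called \textit{polar} if it has zero Newtonian capacity in $\C^n=\R^{2n}$.

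\begin{thm}\label{thm-main}
The following conditions are equivalent.
\begin{itemize}
\item[(1)] The pair $(D,\varphi)$ satisfies the optimal estimate in every degree $1\leq q\leq n$ for every smooth strictly psh function $\psi$ on $\C^n$.
\item[(2)] The same holds for the weights $\psi=t|z|^2$ with $t>0$.
\item[(3)] There is a pseudoconvex domain $\Omega\supset D$ in $\C^n$ such that $\Omega\setminus D$ is polar and $\varphi$ extends to a psh function on $\Omega$.
\end{itemize}
In this case, one can take $\Omega$ to be the envelope of holomorphy of $D$.
\end{thm}

The notion of $L^2$-optimality studied in \cite{LZ24a, LZ24b} involves only $(0,1)$-forms, but it allows every smooth strictly psh weight on $D$. The case $q=1$ of the next theorem characterizes this notion. For $n\geq3$, the exceptional sets are no longer polar.

\begin{thm}\label{thm-degree}
Let $1\leq q\leq n-1$. The pair $(D,\varphi)$ is $L^2$-optimal in degrees $1,\dots,q$ if and only if the following conditions hold.
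\begin{itemize}
\item[(a)] The envelope of holomorphy of $D$ is a domain $\Omega\subset\C^n$, and $\Omega\setminus D$ has Lebesgue measure zero.
\item[(b)] The function $\varphi$ and all smooth psh functions on $D$ extend to psh functions on $\Omega$.
\item[(c)] For $1\leq p\leq q$, every $(0,p)$-form in $L^2_{\loc}(\Omega,e^{-\varphi})$ that is $\dbar$-closed on $D$ is $\dbar$-closed on $\Omega$.
\end{itemize}
If $q=n-1$, then {\rm(c)} can be replaced by the condition that $\Omega\setminus D$ is polar. If $q\leq n-2$, then there is a domain $D$ such that $(D,0)$ is $L^2$-optimal in degrees $1,\dots,q$ but not in degree $q+1$, and $\Omega\setminus D$ has Hausdorff dimension $2n$.
\end{thm}

When $D$ is bounded and all degrees are available, neither weights nor constants are needed.

\begin{thm}\label{thm-cohomology}
Assume that $D$ is bounded. The following conditions are equivalent.
\begin{itemize}
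\item[(1)] For $1\leq q\leq n-1$ and every $\dbar$-closed $g\in L^2_{0,q}(D)$, the equation $\dbar u=g$ has a solution $u\in L^2_{0,q-1}(D)$.
\item[(2)] There is a pseudoconvex domain $\Omega\supset D$ in $\C^n$ such that $\Omega\setminus D$ is polar.
\end{itemize}
\end{thm}

In all three theorems we have $\Omega\subset\Int\overline D$. Hence $D=\Omega$ when $\Int\overline D=D$, which recovers the pseudoconvexity statements recalled above for domains in $\C^n$. We have not determined whether the extension of smooth psh functions in (b) follows from the remaining conditions of Theorem~\ref{thm-degree}.

Parts of our proof parallel the argument of \cite{Mat26}, which builds on the duality and convolution argument of \cite{Liu26} and on the localization by Gaussian weights in \cite{DNWZ23}. There, the estimate is converted into an inequality for compactly supported test sections. This inequality is linear in the dual metric, so it can be averaged over translations. That argument takes place in top degree and on relatively compact subsets, and so it gives no information about the domain. We work in lower degrees and translate only the Gaussian weight, whose center is allowed to leave $D$. Averaging the dual inequalities over the center shows that $\dbar$-equations extend across the missing set. Convolution of the dual weight $e^{\varphi}$ then turns this fact into an estimate of capacity.

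The additional difficulty is to find $\Omega$ in the first place. We do so by showing that a normalized Bergman kernel is log-psh on the envelope of holomorphy (Lemma~\ref{lem-psh}). For pseudoconvex $D$, this lemma is a special case of a theorem of Berndtsson \cite{Ber06}. The use of Bergman kernels to approximate psh functions is due to Demailly \cite{Dem92}, and Chen, Wu and Wang \cite{CWW15} used them to extend psh functions. The proof of Theorem~\ref{thm-cohomology} follows the classical descent argument (see \cite{Lau66, Fu10}), with the Bochner--Martinelli kernel replaced by averages of its translates.

\section{Proof of Theorem \ref{thm-main}}

We begin with the definition of the optimal estimates. Let $\lambda$ be Lebesgue measure, and put $\omega:=\idelbar|z|^2$. We identify $(0,q)$-forms with $(n,q)$-forms by means of $dz:=dz_1\wedge\dots\wedge dz_n$, and we take the forms $d\bar z_J$ to be orthonormal. For a real $(1,1)$-form $\theta$, put $B_\theta:=[\theta,\Lambda_\omega]$. On $(0,q)$-forms, the eigenvalues of $B_\theta$ are the sums of $q$ of the eigenvalues of $\theta$. We write $B_\psi$ when $\theta=\idelbar\psi$.

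\begin{defn}\label{def-optimal}
Let $\psi$ be a smooth strictly psh function on $D$. The pair $(D,\varphi)$ \textit{satisfies the optimal estimate in degree $q$ for $\psi$} if, for every $\dbar$-closed $g\in L^2_{0,q}(D,e^{-\varphi-\psi})$, there is a $(0,q-1)$-form $u$ on $D$ such that
\[
 \dbar u=g\quad\text{and}\quad
 \int_D|u|^2e^{-\varphi-\psi}\,d\lambda\leq\int_D\la B_\psi^{-1}g,g\ra e^{-\varphi-\psi}\,d\lambda,
\]
provided that the right-hand side is finite. The pair is \textit{$L^2$-optimal in degree $q$} if this holds for every such $\psi$.
\end{defn}

As in \cite{Mat26}, we require $g$ itself to be square integrable. Dropping this requirement gives a formally stronger condition, to which the necessity parts of our theorems apply as well.

\begin{remark}\label{rem-gauss}
For $t>0$ and $x\in\C^n$, put
\[
 \gamma_{t,x}(z):=(t/\pi)^ne^{-t|z-x|^2},\qquad
 \|u\|_{t,x}^2:=\int_D|u|^2e^{-\varphi}\gamma_{t,x}\,d\lambda .
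\]
With $\la z,x\ra:=\sum z_j\bar x_j$, we have
\begin{equation}\label{eq-translation}
 \|u\|^2_{t,x}=e^{-t|x|^2}\,\|e^{t\la z,x\ra}u\|^2_{t,0}.
\end{equation}
Since $e^{t\la z,x\ra}$ is holomorphic in $z$, the optimal estimate in degree $q$ for all the weights $t|z|^2$ is equivalent to the following condition.
\begin{itemize}
\item[$(G_q)$] For all $t>0$ and $x\in\C^n$, and for every $\dbar$-closed $(0,q)$-form $g$ on $D$ with $\|g\|_{t,x}<\infty$, there is a solution of $\dbar u=g$ on $D$ with $\|u\|^2_{t,x}\leq (qt)^{-1}\|g\|^2_{t,x}$.
\end{itemize}
\end{remark}

We use the following standard facts.

\smallskip
(F1) \textit{The H\"ormander--Demailly theorem} (\cite[Th\'eor\`eme~5.1]{Dem82}). Let $W$ be a Stein manifold with a locally biholomorphic map to $\C^n$, equipped with the pull-back of $\omega$. Let $\phi$ be psh on $W$, and assume that the absolutely continuous part $\theta$ of $\idelbar\phi$ is positive definite almost everywhere. For every $\dbar$-closed $g\in L^2_{0,q}(W,e^{-\phi})$ with $q\geq1$, there is a solution of $\dbar u=g$ with $\int|u|^2e^{-\phi}\leq\int\la B_\theta^{-1}g,g\ra e^{-\phi}$, provided that the right-hand side is finite.

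\smallskip
(F2) \textit{The envelope of holomorphy} (\cite[Chapter~5]{Hor90}). There are a connected Stein manifold $\wD$ containing $D$ as an open subset and a locally biholomorphic map $\varpi\colon\wD\to\C^n$ equal to the identity on $D$, such that the restriction $\cO(\wD)\to\cO(D)$ is bijective. We note three consequences.

First, the restriction is a topological isomorphism by the open mapping theorem. Applying this to the powers of a function, we see that each compact subset of $\wD$ lies in the holomorphic hull of a compact subset of $D$.

Second, holomorphic hulls and psh hulls agree on a Stein manifold. Hence a family of psh functions on $\wD$ that is locally uniformly bounded above on $D$ is locally uniformly bounded above on $\wD$.

Third, if $D$ is dense in $\wD$, then $\varpi$ is injective. Otherwise, two disjoint open sets $U,U'$ would be mapped biholomorphically onto the same ball, and the dense open subsets $\varpi(U\cap D)$ and $\varpi(U'\cap D)$ of this ball would meet.

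\smallskip
(F3) \textit{Polar sets} (\cite{AH96, AG01}). For a compact set $L\subset\C^n$, let $\capa(L)$ be the infimum of $\int|\nabla w|^2d\lambda$ over compactly supported Lipschitz functions $w$ with $w\geq1$ on $L$. The following are equivalent: $L$ is polar; $\capa(L)=0$; $L$ carries no nonzero positive measure in the Sobolev space $H^{-1}(\C^n)$; there are test functions equal to $1$ near $L$ with arbitrarily small $H^1$-norm. Countable unions of polar sets are polar, and so is the set where a psh function equals $-\infty$. Polar sets have Hausdorff dimension at most $2n-2$. A relatively closed polar set does not disconnect a domain.

\smallskip
(F4) If $\phi$ is psh and $\phi(y)>-\infty$, then $e^{-\phi}$ is integrable near $y$ (\cite[Theorem~4.4.5]{Hor90}).

\smallskip
The proof of Theorem~\ref{thm-main} is organized as follows. The dual norms of point evaluations with respect to $\|\cdot\|_{t,x}$ give a regularization $e^{\Phi_t}$ of the dual weight $e^\varphi$. Unlike a convolution, it is defined on all of $\wD$. Condition $(G_1)$ makes $\Phi_t$ psh there, so the maximum principle bounds it independently of $t$. This bound forces $\wD\setminus D$ to be a null set. We then derive a dual inequality for test forms on $\wD$ and average it over the center $x$, which extends $\dbar$-equations across $\wD\setminus D$ one degree at a time. In the last degree, this extension property means that $\wD\setminus D$ has zero capacity.

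\begin{lem}\label{lem-psh}
Assume $(G_1)$. For $t>0$ and $y\in\wD$, put
\[
 \Phi_t(y):=\log\sup\bigl\{|f(y)|^2 \ \big|\ f\in\cO(\wD),\ \|f\|_{t,\varpi(y)}\leq1\bigr\}.
\]
Then $\Phi_t$ is psh on $\wD$ or identically $-\infty$.
\end{lem}

\begin{proof}
Write $\|\cdot\|:=\|\cdot\|_{t,0}$. Let $\cH$ be the Hilbert space of holomorphic functions on $D$ with finite norm, and let $\Pi$ be the orthogonal projection onto $\cH$. Condition $(G_1)$ gives
\begin{equation}\label{eq-poincare}
 \|w-\Pi w\|^2\leq t^{-1}\|\dbar w\|^2
\end{equation}
for every function $w$ on $D$ such that $\|w\|$ and $\|\dbar w\|$ are finite. Since $\varphi$ is locally bounded above on $D$, the inclusion $\cH\subset\cO(D)\cong\cO(\wD)$ is continuous. Hence, for an orthonormal basis $(e_j)$ of $\cH$, the series $K:=\sum|e_j|^2$ converges in $C^\infty(\wD)$. By \eqref{eq-translation}, we have
\[
 \Phi_t=\log K-t|\varpi|^2 .
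\]
It suffices to show that $\partial_\xi\dbar_\xi\log K(y)\geq t$ whenever $K(y)>0$ and $\xi\in\C^n$ is a unit vector.

Let $k\in\cH$ be the unit vector such that $\la f,k\ra=K(y)^{-1/2}f(y)$ for all $f\in\cH$, and put $\ell(z):=\la z-\varpi(y),\xi\ra$. We claim that
\begin{equation}\label{eq-moment}
 \|\ell k\|^2\leq t^{-1}.
\end{equation}
Take a test function $\chi$ on $\C^n$ equal to $1$ on the unit ball, and put $\ell_R(z):=\chi(z/R)\ell(z)$. The gradients of $\ell_R$ are uniformly bounded for $R\geq1$, and $\ell_R=\ell$ on $\{|z|<R\}$. For $f\in\cH$, inequality \eqref{eq-poincare} yields
\[
 \|\ell_Rf-\Pi(\ell_Rf)\|^2\leq t^{-1}\|f\,\dbar\ell_R\|^2\longrightarrow0\qquad(R\to\infty).
\]
Thus $\Pi(\ell_Rf)\to\ell f$ in $\cO(D)$, and hence in $\cO(\wD)$. Since $\ell f$ vanishes at $y$, we obtain
\[
 \la f,\Pi(\bar\ell_Rk)\ra=\la\Pi(\ell_Rf),k\ra=K(y)^{-1/2}\,\Pi(\ell_Rf)(y)\longrightarrow0 .
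\]
Taking for $f$ the reproducing kernels at points of $D$, we see that $\Pi(\bar\ell_Rk)\to0$ pointwise on $D$. On the other hand, \eqref{eq-poincare} and the dominated convergence theorem give
\[
 \|\bar\ell_Rk-\Pi(\bar\ell_Rk)\|^2\leq t^{-1}\|k\,\dbar\bar\ell_R\|^2\longrightarrow t^{-1},
\]
because $|\dbar\bar\ell|=1$. Now \eqref{eq-moment} follows from Fatou's lemma.

The function $\ell k\in\cH$ vanishes at $y$, so it is orthogonal to $k$. Choose the basis so that $e_0=k$ and $e_1=\ell k/\|\ell k\|$. Then $e_j(y)=0$ for $j\geq1$. Moreover, $\partial_\xi(\ell k)(y)=k(y)=K(y)^{1/2}$. Therefore
\[
 \partial_\xi\dbar_\xi\log K(y)=\frac1{K(y)}\sum_{j\geq1}|\partial_\xi e_j(y)|^2\geq\frac1{\|\ell k\|^2}\geq t. \qedhere
\]
\end{proof}

\begin{prop}\label{prop-envelope}
Assume $(G_1)$. Then $\varpi$ identifies $\wD$ with a pseudoconvex domain $\Omega\subset\C^n$, the set $\Omega\setminus D$ has measure zero, and $\varphi$ extends to a psh function on $\Omega$.
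\end{prop}

\begin{proof}
For a ball $B(x,r)\Subset D$ and a holomorphic function $f$ on it, the mean value inequality gives
\begin{equation}\label{eq-mean}
 |f(x)|^2\int_{B(x,r)}\gamma_{t,x}\,d\lambda
 \leq\Bigl(\sup_{B(x,r)}e^{\varphi}\Bigr)\int_{B(x,r)}|f|^2e^{-\varphi}\gamma_{t,x}\,d\lambda .
\end{equation}
The integral on the left depends only on $tr^2$ and increases to $1$ as $t\to\infty$. Hence the functions $\Phi_t$ with $t\geq1$ are locally uniformly bounded above on $D$, and
\begin{equation}\label{eq-upper}
 \limsup_{t\to\infty}\Phi_t\leq\varphi\quad\text{on }D.
\end{equation}
By Lemma~\ref{lem-psh} and (F2), they are locally uniformly bounded above on $\wD$.

We next establish a lower bound, which will be used twice. Let $W$ be either $D$ or $\wD$. Let $\phi$ be a psh function on $W$ with $\phi=\varphi$ on $D$, and assume that $(W,\phi)$ satisfies $(G_1)$, with $\gamma_{t,x}$ pulled back by $\varpi$. We claim that, for almost every $y\in W$,
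\begin{equation}\label{eq-lower}
 \liminf_{t\to\infty}\Phi_t(y)\geq
 \begin{cases}\varphi(y)&\text{if }y\in D,\\ +\infty&\text{if }y\notin D.\end{cases}
\end{equation}
By (F4), almost every $y$ has a coordinate ball $U$ around it on which $e^{-\phi}$ is integrable, and is a Lebesgue point of $\mathbf 1_De^{-\phi}$. Fix such a point, put $x:=\varpi(y)$, and take $\chi\in C_c^\infty(U)$ equal to $1$ near $y$. By $(G_1)$, there are functions $v_t$ on $W$ with $\dbar v_t=\dbar\chi$ and
\[
 \int_W|v_t|^2e^{-\phi}\gamma_{t,x}\,d\lambda\leq\frac1t\int_U|\dbar\chi|^2e^{-\phi}\gamma_{t,x}\,d\lambda\longrightarrow0 .
\]
The functions $v_t$ are holomorphic on a fixed ball around $y$, so $v_t(y)\to0$ as in \eqref{eq-mean}. The holomorphic functions $f_t:=\chi-v_t$ on $W$ therefore satisfy
\[
 f_t(y)\longrightarrow1,\qquad
 \lim_{t\to\infty}\|f_t\|_{t,x}^2=\lim_{t\to\infty}\int_{D}|\chi|^2e^{-\phi}\gamma_{t,x}\,d\lambda=\mathbf 1_D(y)e^{-\phi(y)}.
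\]
This proves \eqref{eq-lower}.

First take $(W,\phi)=(D,\varphi)$. By \eqref{eq-upper} and \eqref{eq-lower}, we have $\Phi_t\to\varphi$ almost everywhere on $D$. The compactness theorem for psh functions gives a sequence $t_j\to\infty$ such that $\Phi_{t_j}$ converges in $L^1_{\loc}(\wD)$ to a psh function $\Phi$. It agrees with $\varphi$ almost everywhere on $D$, and hence everywhere on $D$.

Now take $(W,\phi)=(\wD,\Phi)$, which satisfies $(G_1)$ by (F1). Then \eqref{eq-lower} shows that $\Phi_t\to+\infty$ almost everywhere on $\wD\setminus D$. Since the functions $\Phi_t$ are locally uniformly bounded above, this set has measure zero. In particular, $D$ is dense in $\wD$, and $\varpi$ is injective by (F2).
\end{proof}

In the situation of Proposition~\ref{prop-envelope}, we denote the extension of $\varphi$ by the same letter. Let $\cL_p$ be the space of $(0,p)$-forms $g$ on $D$ such that $\|g\|_{s,0}<\infty$ for some $s>0$. Since $\Omega\setminus D$ is a null set and $\varphi$ is locally bounded above on $\Omega$, we can regard these forms as elements of $L^2_{\loc}(\Omega)$. We fix a nonnegative radial test function $\rho$ supported in the unit ball with $\int\rho\,d\lambda=1$, and put $\rho_\e(z):=\e^{-2n}\rho(z/\e)$.

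\begin{prop}\label{prop-removal}
Assume $(G_1),\dots,(G_q)$ for some $1\leq q\leq n$. The following statements hold for $1\leq p\leq q$.
\begin{itemize}
\item[(i)] If $u\in\cL_{p-1}$ and $g\in\cL_p$ satisfy $\dbar u=g$ on $D$, then $\dbar u=g$ on $\Omega$.
\item[(ii)] If $g\in\cL_p$ is $\dbar$-closed on $D$, then it is $\dbar$-closed on $\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
Statement (ii) is true for $p=0$, because $\Omega$ is the envelope of holomorphy. For $p\geq1$, statement (ii) follows from (i), since $(G_p)$ provides $u\in\cL_{p-1}$ with $\dbar u=g$ on $D$. Hence it is enough to deduce (i) for $p$ from (ii) for $p-1$.

Choose $s$ with $\|g\|_{s,0}<\infty$. For $t>s$ and $x\in\C^n$, condition $(G_p)$ gives a form $v$ with $\dbar v=g$ on $D$ and $\|v\|^2_{t,x}\leq t^{-1}\|g\|^2_{t,x}$. The difference $u-v$ belongs to $\cL_{p-1}$ and is $\dbar$-closed on $D$, so it is $\dbar$-closed on $\Omega$. Thus, for every test form $\sigma$ of type $(n,n-p)$ on $\Omega$, the Cauchy--Schwarz inequality yields
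\begin{equation}\label{eq-dual}
 \Bigl|\int_\Omega u\wedge\dbar\sigma\Bigr|^2=\Bigl|\int_\Omega v\wedge\dbar\sigma\Bigr|^2
 \leq\frac{C}{t}\,\|g\|_{t,x}^2\int_\Omega|\dbar\sigma|^2e^{\varphi}\gamma_{t,x}^{-1}\,d\lambda,
\end{equation}
where $C$ depends only on $n$. Here the support of $\sigma$ is allowed to meet $\Omega\setminus D$.

Let $U\Subset\Omega$ be a ball, let $t$ be large, and put $\e:=t^{-1/2}$. From now on, $C$ denotes constants independent of $t$ and $x\in U$. We apply \eqref{eq-dual} to $\sigma=\rho_\e(x-z)\,dz\wedge d\bar z_J$ for each $J$ of length $n-p$. On $B(x,\e)$, we have
\[
 |\dbar\sigma|^2\leq C\e^{-4n-2},\qquad \gamma_{t,x}^{-1}\leq C\e^{2n},\qquad e^\varphi\leq C.
\]
The last integral in \eqref{eq-dual} is therefore at most $C\e^{-2}=Ct$, and we obtain
\begin{equation}\label{eq-pointwise}
 |\dbar(u*\rho_\e)(x)|^2\leq C\int_D|g|^2e^{-\varphi}\gamma_{t,x}\,d\lambda\qquad(x\in U).
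\end{equation}

The right-hand side is linear in $\gamma_{t,x}$, and we average it over $x$. For $t\geq8s$, we have
\[
 \int_U\gamma_{t,x}(z)\,d\lambda(x)\leq Ce^{-s|z|^2}\qquad(z\in\C^n).
\]
Indeed, suppose that $U\subset B(0,R)$. The integral is always at most $1$, which suffices for $|z|\leq2R+1$. For $|z|>2R+1$, we use $\gamma_{t,x}(z)\leq t^ne^{-t|z|^2/4}\leq t^ne^{-t/8}e^{-s|z|^2}$.

By \eqref{eq-pointwise} and Fubini's theorem, the forms $\dbar(u*\rho_\e)$ are bounded in $L^2(U)$ as $\e\to0$. Hence the current $\dbar u$ has coefficients in $L^2_{\loc}(\Omega)$. It agrees with $g$ outside the null set $\Omega\setminus D$, so $\dbar u=g$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
It is clear that (1) implies (2).

Assume (3), and put $P:=\Omega\setminus D$. Let $g$ be a form in $L^2_{\loc}(\Omega)$ that is $\dbar$-closed on $D$, and let $\sigma$ be a test form on $\Omega$. By (F3), there are test functions $\eta_j$ equal to $1$ near $P\cap\Supp\sigma$ that tend to $0$ in $H^1$. Then $(1-\eta_j)\sigma$ are test forms on $D$ that tend to $\sigma$ in $H^1$. Hence $g$ is $\dbar$-closed on $\Omega$. This applies to the data in Definition~\ref{def-optimal}, because $\varphi+\psi$ is locally bounded above on $\Omega$. Thus (1) follows from (F1).

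Assume (2). Let $\Omega$ be as in Proposition~\ref{prop-envelope}. It remains to prove that $P:=\Omega\setminus D$ is polar. By (F3) and the upper semicontinuity of $\varphi$, it suffices to show that $\capa(L)=0$ for every compact set $L\subset P$ that lies in a ball $U\Subset\Omega$ and satisfies $\varphi\geq-m$ on $L$ for some $m$.

We first show that
\begin{equation}\label{eq-capacity}
 \capa(L)\leq4e^m\int_U|\dbar\sigma|^2e^{\varphi}\,d\lambda
\end{equation}
for every $\sigma\in C_c^\infty(U)$ equal to $1$ on $L$. The right-hand side is linear in the dual weight $e^\varphi$. As in \cite{Mat26}, we regularize this weight by setting $e^{\varphi_\e}:=e^\varphi*\rho_\e$. Then $\varphi_\e$ is smooth and psh on $U$, and $\varphi_\e\geq\varphi$. With $D'\sigma:=\partial\sigma+\sigma\,\partial\varphi_\e$, integration by parts gives
\[
 \int|\dbar\sigma|^2e^{\varphi_\e}\,d\lambda
 =\int|D'\sigma|^2e^{\varphi_\e}\,d\lambda+\frac14\int|\sigma|^2(\Delta\varphi_\e)e^{\varphi_\e}\,d\lambda
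 \geq\int|D'\sigma|^2e^{\varphi_\e}\,d\lambda.
\]
The Lipschitz function $w:=|\sigma|e^{\varphi_\e/2}$ satisfies $\partial(w^2)=e^{\varphi_\e}(\bar\sigma D'\sigma+\sigma\,\partial\bar\sigma)$. Hence
\[
 |\nabla w|=2|\partial w|\leq e^{\varphi_\e/2}\bigl(|D'\sigma|+|\dbar\sigma|\bigr)
\]
almost everywhere, and so $\int|\nabla w|^2\leq4\int|\dbar\sigma|^2e^{\varphi_\e}$. Since $w\geq e^{-m/2}$ on $L$, we obtain \eqref{eq-capacity} by letting $\e\to0$.

For a test function $\tau$, write $\Gamma\tau:=(\tau,\partial\tau/\partial\bar z_1,\dots,\partial\tau/\partial\bar z_n)$. We claim that $\Gamma(C_c^\infty(U\setminus P))$ is dense in $\Gamma(C_c^\infty(U))$ for the norm of $L^2(U,e^\varphi)^{n+1}$. Suppose that $(a,b_1,\dots,b_n)\in L^2(U,e^{-\varphi})^{n+1}$ annihilates the first space. This means that $\dbar u=g$ on $U\setminus P$, where
\[
 u:=\sum_j(-1)^{j-1}b_j\,d\bar z_1\wedge\dots\wedge\widehat{d\bar z_j}\wedge\dots\wedge d\bar z_n,\qquad
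 g:=a\,d\bar z_1\wedge\dots\wedge d\bar z_n .
\]
We apply Proposition~\ref{prop-removal}~(i) with $p=n$ to $\chi u$ for each $\chi\in C_c^\infty(U)$. It follows that $\dbar u=g$ on $U$, so $(a,b_1,\dots,b_n)$ annihilates the second space. The claim now follows from the Hahn--Banach theorem.

Take $\tau\in C_c^\infty(U)$ equal to $1$ on $L$, and take $\tau_j\in C_c^\infty(U\setminus P)$ with $\Gamma\tau_j\to\Gamma\tau$. Applying \eqref{eq-capacity} to $\sigma=\tau-\tau_j$ and letting $j\to\infty$, we conclude that $\capa(L)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-degree}}

The characterization follows by applying Propositions~\ref{prop-envelope} and~\ref{prop-removal} to all the weights $\varphi+\psi$. The examples are products of Cantor sets, which are treated by the Fubini-type argument familiar from removable sets for Sobolev functions.

\begin{proof}[Proof of Theorem \ref{thm-degree}]
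Assume that $(D,\varphi)$ is $L^2$-optimal in degrees $1,\dots,q$. For every smooth psh function $\psi$ on $D$, we have $B_{\psi+t|z|^2}\geq pt$ on $(0,p)$-forms. Hence $(D,\varphi+\psi)$ satisfies $(G_1),\dots,(G_q)$. Proposition~\ref{prop-envelope} gives (a), and it shows that $\varphi+N\psi$ extends to a psh function on $\Omega$ for every $N\geq0$. In particular, $\psi\in L^1_{\loc}(\Omega)$ and
\[
 \idelbar\psi\geq-N^{-1}\idelbar\varphi\quad\text{on }\Omega
\]
for every $N>0$. Letting $N\to\infty$, we obtain (b).

Let $g$ be as in (c). By composing a smooth psh exhaustion function of $\Omega$ with a rapidly increasing convex function, we find a smooth psh function $\psi$ on $\Omega$ such that $g\in L^2(\Omega,e^{-\varphi-\psi})$. Proposition~\ref{prop-removal}~(ii) for $(D,\varphi+\psi)$ shows that $g$ is $\dbar$-closed on $\Omega$. This proves (c).

Conversely, assume (a), (b) and (c), and let $\psi$ and $g$ be as in Definition~\ref{def-optimal} in a degree $p\leq q$. By (b), the function $\psi$ is locally bounded above on $\Omega$. Thus $g\in L^2_{\loc}(\Omega,e^{-\varphi})$, and $g$ is $\dbar$-closed on $\Omega$ by (c). The absolutely continuous part of $\idelbar(\varphi+\psi)$ is at least $\idelbar\psi$ almost everywhere on $D$, and hence almost everywhere on $\Omega$. The required solution is given by (F1).

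Let $q=n-1$. If $\Omega\setminus D$ is polar, then (c) was verified in the proof of Theorem~\ref{thm-main}. If (a), (b) and (c) hold, then the preceding paragraph also applies to $p=n$, since forms of top degree are always $\dbar$-closed. Hence $\Omega\setminus D$ is polar by Theorem~\ref{thm-main}.

\smallskip

Finally, let $q\leq n-2$, and put $m:=q+2$, so that $3\leq m\leq n$. Take a Cantor set $A\subset\R$ of measure zero and Hausdorff dimension one, and put
\[
 S:=A+\sqrt{-1}\,A\subset\C,\qquad P:=S^m\times\C^{n-m},\qquad D:=\C^n\setminus P.
\]
The set $P$ has measure zero and Hausdorff dimension $2n$. Its complement $D$ is connected, being the union of the connected sets $\{z_i\notin S\}$ for $i\leq m$, which meet each other. Choose smooth functions $\chi_\nu\geq0$ on $\C$ that vanish near $S$ and increase to $\mathbf 1_{\C\setminus S}$. We verify (a), (b) and (c) with $\Omega=\C^n$ and $\varphi=0$.

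Let $0\leq p\leq q$, and let $g$ be a $(0,p)$-form in $L^2_{\loc}(\C^n)$ that is $\dbar$-closed on $D$. The coefficient of $d\bar z_J$ in $\dbar g$ involves only the derivatives $\partial/\partial\bar z_j$ with $j\in J$. Since $|J|=p+1<m$, there is an index $i\leq m$ outside $J$. For a test function $\tau$ on $\C^n$, we pair this coefficient with $\chi_\nu(z_i)\tau\in C_c^\infty(D)$. No derivative falls on $\chi_\nu$, so we may let $\nu\to\infty$. This gives $\dbar g=0$ on $\C^n$ and proves (c).

Let $\psi$ be a smooth psh function on $D$, and take any $R$ with $S\subset\{|w|<R\}$. Suppose that $z\in D$ lies in the closed polydisc $Q$ of radius $R$. We have $z_i\notin S$ for some $i\leq m$. For $j\leq m$ with $j\neq i$, the line through $z$ in the $z_j$-direction lies in $D$. Hence $\psi(z)$ is at most the maximum of $\psi$ on the compact subset $Q\cap\{|z_j|=R\}$ of $D$. Thus $\psi$ is bounded above on bounded sets. In particular, holomorphic functions on $D$ are locally bounded on $\C^n$, and they extend by the case $p=0$ above. This proves (a).

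Almost every line in the $z_1$-direction lies in $D$, and so does the hyperplane $\{z_1=R\}$. The mean value inequality on discs in these lines centered at $z_1=R$ shows that $\psi\in L^1_{\loc}(\C^n)$. Given $j$ and $k$, choose $i\leq m$ different from both. For every test function $\tau$ on $\C^n$, we have
\[
 \int_D\psi\,\tau_{j\bar k}\,\chi_\nu(z_i)\,d\lambda=\int_D\psi_{j\bar k}\,\tau\,\chi_\nu(z_i)\,d\lambda ,
\]
where the subscripts $j\bar k$ stand for $\partial^2/\partial z_j\partial\bar z_k$. Taking $j=k$ and $\tau\geq0$, we see by monotone convergence that $\psi_{j\bar j}\in L^1_{\loc}(\C^n)$. Since the complex Hessian is semipositive, all its entries are then in $L^1_{\loc}(\C^n)$. Letting $\nu\to\infty$, we find that the distributional complex Hessian of $\psi$ on $\C^n$ is the pointwise one. This proves (b). Hence $(D,0)$ is $L^2$-optimal in degrees $1,\dots,q$.

The set $S^m\subset\C^m$ has Hausdorff dimension $2m$, so it carries a probability measure $\mu\in H^{-1}(\C^m)$ by (F3). Let $V\in H^1_{\loc}(\C^m)$ be the Newtonian potential of $\mu$. The $(0,q+1)$-form
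\[
 g:=\sum_{j=1}^m(-1)^{j-1}\frac{\partial V}{\partial z_j}\,d\bar z_1\wedge\dots\wedge\widehat{d\bar z_j}\wedge\dots\wedge d\bar z_m,
\]
pulled back to $\C^n$, is locally square integrable. It satisfies $\dbar g=\frac14\Delta V\,d\bar z_1\wedge\dots\wedge d\bar z_m$, so it is $\dbar$-closed on $D$ but not on $\C^n$. Thus (c) fails for $p=q+1$, and $(D,0)$ is not $L^2$-optimal in degree $q+1$.
\end{proof}

\section{Proof of Theorem \ref{thm-cohomology}}

The classical argument uses the Bochner--Martinelli kernel with a pole outside $\overline D$. When the pole lies in $\overline D\setminus D$, this kernel need not be square integrable on $D$. However, its average against a measure in $H^{-1}$ is square integrable. We carry out the argument linearly in the measure, and at the end we substitute the pole for the variable, as in the holomorphic functional calculus.

\begin{proof}[Proof of Theorem \ref{thm-cohomology}]
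If (2) holds, then $\Omega\subset\overline D$, and (1) follows from Theorem~\ref{thm-main} with $\varphi=0$ and the bounded weight $\psi=|z|^2$.

Assume (1). By the closed graph theorem, the solution of minimal norm depends linearly and continuously on $g$. Fix $y\in\wD$. After a translation, we may assume that $\varpi(y)=0$. Choose $R>0$ so that $\varpi$ maps a neighborhood of $y$ biholomorphically onto a neighborhood of the closed polydisc $\overline{\Delta^n_R}$. Fix $0<r<r'<R$, and put
\[
 L:=\overline{\Delta^n_r}\setminus D,\qquad
 \cM:=\{\mu\in H^{-1}(\C^n)\mid\Supp\mu\subset L\}.
\]
We will show that $L$ is polar. We write $a=(a_1,\dots,a_n)$ for the variable of the distributions in $\cM$. Using a cutoff function supported in $\Delta^n_{r'}$ and equal to $1$ near $L$, we see that
\begin{equation}\label{eq-multiplier}
 \|a^\alpha\mu\|_{H^{-1}}\leq C(1+|\alpha|)(r')^{|\alpha|}\|\mu\|_{H^{-1}}
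\end{equation}
for all $\mu\in\cM$ and all multi-indices $\alpha$.

Let $e_1,\dots,e_n$ be auxiliary generators that anticommute with each other and with the differentials. Let $\iota_j$ be the contraction dual to $e_j$. On $\C^n\setminus\{0\}$, put
\[
 s:=|w|^{-2}\sum_j\bar w_je_j,\qquad\beta_q:=s\wedge(\dbar s)^q,\qquad\delta_w:=\sum_jw_j\iota_j .
\]
We have $\delta_ws=1$ and $\delta_w\dbar s=0$. Moreover, $\beta_n=0$, since it has degree $n+1$ in the $e_j$. Hence
\begin{equation}\label{eq-koszul}
 \delta_w\beta_0=1,\qquad\delta_w\beta_q=\dbar\beta_{q-1}\quad(1\leq q\leq n-1),\qquad\dbar\beta_{n-1}=0 .
\end{equation}
For $q\leq n-1$, the coefficients of $\beta_q$ are smooth away from the origin and homogeneous of degree $-2q-1\geq1-2n$. After multiplication by a cutoff function, their Fourier transforms are therefore $O((1+|\zeta|)^{-1})$ in the frequency $\zeta$. Since $D$ and $L$ are bounded,
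\[
 b_q(\mu):=(\beta_q*\mu)|_D
\]
defines a bounded linear map from $\cM$ to $L^2_{0,q}(D)\otimes\bigwedge^{q+1}\C^n$.

For bounded linear maps $T$ from $\cM$ to the spaces $L^2_{0,q}(D)\otimes\bigwedge^{k}\C^n$, define
\[
 (\delta T)(\mu):=\sum_j\iota_j\bigl(z_jT(\mu)-T(a_j\mu)\bigr).
\]
The map $\delta T$ is again bounded, $\delta^2=0$, and $\delta$ anticommutes with $\dbar$. Since $L\cap D=\emptyset$, the identities \eqref{eq-koszul} give
\[
 (\delta b_0)(\mu)=\mu(1),\qquad\delta b_q=\dbar b_{q-1},\qquad\dbar b_{n-1}=0\quad\text{on }D.
\]

By descending induction, we construct bounded linear maps $c_q$ of the same type as $b_q$ such that $\dbar c_q=0$ and $\delta c_q=\delta b_q$. Put $c_{n-1}:=b_{n-1}$. Given $c_q$ with $q\geq1$, the solutions of minimal norm provide a bounded linear map $T$ with $\dbar T=c_q$. Then $c_{q-1}:=b_{q-1}+\delta T$ satisfies $\delta c_{q-1}=\delta b_{q-1}$ and $\dbar c_{q-1}=\delta b_q-\delta c_q=0$.

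Write $c_0=\sum F_je_j$. By (F2), the $F_j$ are continuous linear maps $\cM\to\cO(\wD)$, and they satisfy
\begin{equation}\label{eq-division}
 \sum_j\bigl(\varpi_jF_j(\mu)-F_j(a_j\mu)\bigr)=\mu(1)\quad\text{on }\wD .
\end{equation}
Expand $F_j(\mu)=\sum_\alpha F_{j,\alpha}(\mu)z^\alpha$ at $y$. The Cauchy estimates give
\begin{equation}\label{eq-cauchy}
 |F_{j,\alpha}(\mu)|\leq CR^{-|\alpha|}\|\mu\|_{H^{-1}}.
\end{equation}
Let $1_j$ be the $j$-th unit multi-index, and put $F_{j,\alpha}:=0$ if $\alpha$ has a negative entry. We apply \eqref{eq-division} to $a^\alpha\mu$ and take the coefficient of $z^\alpha$. This gives
\[
 \sum_j\Bigl(F_{j,\alpha-1_j}(a^\alpha\mu)-F_{j,\alpha}(a^{\alpha+1_j}\mu)\Bigr)=
 \begin{cases}\mu(1)&\text{if }\alpha=0,\\0&\text{if }\alpha\neq0.\end{cases}
\]
Now we sum over $\alpha$. The two series on the left converge absolutely by \eqref{eq-multiplier} and \eqref{eq-cauchy}, and they cancel after a shift of the index. Hence $\mu(1)=0$ for every $\mu\in\cM$. In particular, $\cM$ contains no nonzero positive measure, and $L$ is polar by (F3).

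Since $y$ was arbitrary, the closed set $\wD\setminus\varpi^{-1}(D)$ is locally polar. Thus $\varpi^{-1}(D)$ is connected and dense in $\wD$. The open subset $D$ of $\varpi^{-1}(D)$ is also closed in it, being the fixed point set of the continuous map $\varpi\colon\varpi^{-1}(D)\to D\subset\wD$. Therefore $\varpi^{-1}(D)=D$, and $\varpi$ is injective by (F2). The pseudoconvex domain $\Omega:=\varpi(\wD)$ satisfies (2).
\end{proof}

\end{document}
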